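\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Magnetized Fermions in Every Landau Level:\\ the Response of Coulomb Electrons at Small Band Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of magnetized composite fermions rests on a conjecture of Simon, Stern and Halperin: in the lowest Landau level, one Bohr magneton $\mu_b$ per electron accounts for every divergence of the electromagnetic response as the band mass $m_b$ goes to zero. In this paper we find the corresponding statement at all non-integer fillings $n<\nu<n+1$, and prove it for every ground state of the unscreened Coulomb Hamiltonian. The moment to be attached is $\mu_b(1-2L_n'/L_n)$, with the Laguerre polynomial evaluated at $q^2l_0^2/2$. Once this moment and the free response of the $n$ filled levels are separated out, the remainder is bounded uniformly in $m_b$ and in the size of the system. The bound holds at all frequencies off the real axis, on average over wavevector. No gap, Fermi liquid hypothesis or Landau level projection is assumed. Along the way we derive a sum rule that cancels the $1/m_b$ contact term of the partly filled level at every wavevector.
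\end{abstract}

\section{Introduction}

The Chern-Simons theory of the $\nu=\frac1{2m}$ state \cite{HLR} has to describe two energy scales, the cyclotron energy and the interaction energy. They separate completely when $m_b\to0$. Simon, Stern and Halperin \cite{SSH,Simon} observed that the response matrix $K$ diverges in this limit, and modeled the divergence by binding an orbital moment to each fermion. This gave the magnetized modified random phase approximation (M$^2$RPA). They conjectured that the separation is exact, so that nothing singular remains once the moment is removed.

The same separation is now usually phrased as the choice of a gyromagnetic factor $g=2$, for which the lowest Landau level stays flat in a nonuniform field \cite{AC}. In this form it underlies the massless limit of Ref.~\cite{GSWW}, the Dirac composite fermion theory \cite{Son,NGRS}, and the exact particle-hole relation of Levin and Son \cite{LS}. Two questions remain open in this work.

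First, the limit is justified by perturbation theory in the Landau level mixing, which gives no control in a large Coulomb system. A charge imbalance over a region of radius $r$ shifts the potential by an amount proportional to $r$. For large $r$ this exceeds the cyclotron energy. Other Landau levels would then be populated, and their electrons carry different moments of order $1/m_b$.

Second, the flatness argument applies only to the lowest level. It does not say what should be attached at a filling such as $\nu=n+\frac12$.

We answer both questions here. Section \ref{sec:review} defines the model and recalls the M$^2$RPA. Section \ref{sec:mag} identifies the moment, states the theorem, and reduces it to two estimates on the ground state. These are proved in section \ref{sec:ground}. Section \ref{sec:conc} discusses the consequences and the limits of the result. Appendix A derives the sum rule, and Appendix B treats the short distance singularity of the interaction.

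\section{Review}
\label{sec:review}

\subsection{Basics}

We take $N$ spinless electrons on a square torus of side $L$, with $N_\phi$ flux quanta and a uniform neutralizing background. We set $\hbar$, the magnetic length $l_0$, the charge and the Coulomb energy $e^2/\epsilon l_0$ equal to one. The cyclotron frequency is then $\Omega=1/m_b$, and $\mu_b=\Omega/2$. Also $L^2=2\pi N_\phi$, $\nu=N/N_\phi$ and $n_e=N/L^2$. Up to a constant the Hamiltonian is
\begin{equation}
H_N=\Omega\sum_j h_j+V,\qquad V=\sum_{i<j}v(r_i-r_j),\qquad
v(r)=\frac1{L^2}\sum_{k\ne0}\frac{2\pi}{|k|}e^{ik\cdot r}.
\end{equation}
Here $h=\frac12(\boldsymbol\pi^2-1)$, and the kinetic momenta obey $[\pi_x,\pi_y]=i$.

Let $P_k$ project on the Landau level $h=k$. The partly filled level is $n$, and $Q=P_{>n}$. We write $E_N$ for the ground state energy, $\lambda_N=E_N-E_{N-1}$, and $\cH=H_N-E_N\ge0$ in each particle number sector. The vector $\Psi$ is any normalized ground state, and $\av{A}=\av{\Psi,A\Psi}$. For a one-body operator $A$, we put $\hat A=\sum_jA_j$.

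\subsection{Response Functions}

Scalar and transverse vector potentials $(A_0,A_1)$ at an allowed wavevector $q\ne0$ couple as $-(A_0j_0+A_1j_1)$, where
\begin{equation}
j_0=\hat\rho,\qquad j_1=\Omega\hat J,\qquad \rho=e^{iq\cdot r},\qquad J=\pi_\perp e^{iq\cdot r},
\end{equation}
and $\pi_\perp$ is the component along $\hat z\times q$. At complex frequency $z$ the Kubo formula reads
\begin{align}
K_{ab}(q,z)&=\chi_{j_a,j_b}-\Omega n_e\,\delta_{a1}\delta_{b1},\label{kubo}\\
\chi_{A,B}&=L^{-2}\left[\av{A\Psi,(\cH-z)^{-1}B\Psi}+\av{B^\dagger\Psi,(\cH+z)^{-1}A^\dagger\Psi}\right].
\end{align}
We denote by $K^{(n)}(q)$ the same matrix for $V=0$, $N=nN_\phi$ and $z=0$. It is the static response of $n$ filled levels of free electrons, which is known explicitly \cite{NG}. In particular $K^{(0)}=0$.

\subsection{The M$^2$RPA}

A moment $\mu$ is attached by the matrix
\begin{equation}
M=\begin{pmatrix}1&0\\ i|q|\mu&1\end{pmatrix}.\label{M}
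\end{equation}
For $\nu<1$ and $\mu=\mu_b$, the definitions of Refs.~\cite{SSH,Simon} combine to give
\begin{equation}
K=M\tilde KM^\dagger,\qquad \tilde K^{-1}=[\tilde\Pi^*]^{-1}+{\cal F}_1+U.\label{ssh}
\end{equation}
Here $U$ contains the Coulomb and Chern-Simons interactions, and ${\cal F}_1\propto m^*-m_b$ restores Galilean invariance. The M$^2$RPA replaces $\tilde\Pi^*$ by the response of free fermions of mass $m^*$.

The conjecture is that the exact $\tilde\Pi^*$ is well behaved as $m_b\to0$. Both $U$ and ${\cal F}_1$ have finite limits. Apart from the poles introduced by matrix inversion, this is therefore a conjecture about $\tilde K$, and we study it in that form.

\section{Magnetized Fermions in Any Landau Level}
\label{sec:mag}

\subsection{Binding Magnetization}

Take $q$ along the $x$ axis. The one-body space is the product of a guiding center space and a cyclotron oscillator, and $x=R_x-\pi_y$ with $R$ the guiding center. Hence
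\begin{equation}
\rho=e^{iqR_x}\,\cU,\qquad J=e^{iqR_x}\,i\partial_q\,\cU,\qquad \cU=e^{-iq\pi_y}.
\end{equation}
The diagonal element is $\cU_{nn}=e^{-q^2/4}L_n(q^2/2)$. Inside level $n$ the current is thus proportional to the density. We define
\begin{equation}
\mu_n(q)=\mu_b\left[1-\frac{2L_n'(q^2/2)}{L_n(q^2/2)}\right],\qquad
T=J+\frac{i|q|\mu_n}{\Omega}\,\rho .\label{mu}
\end{equation}
The operator $T$ does not depend on $m_b$, and $P_nTP_n=0$. We call $\Omega\hat T$ the transport current. For a single particle, to first order in the modulation, this equivalence of magnetic and electric modulations is known \cite{PV,CN}. Our result is that it controls the full interacting response.

\medskip\noindent
{\bf Theorem.} {\it Fix an integer $n\ge0$, a number $0<\delta\le\frac12$, and a compact set $\cQ$ of wavevectors on which $L_n(q^2/2)\ne0$. There are constants $C,\Omega_0,L_0$, depending only on these data, such that the following holds whenever $\Omega\ge\Omega_0$, $L\ge L_0$ and $n+\delta\le\nu\le n+1-\delta$. In every ground state,
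\begin{equation}
K(q,z)=K^{(n)}(q)+M\tilde K(q,z)M^\dagger,\label{main}
\end{equation}
where $M$ is given by Eq.~\ref{M} with $\mu=\mu_n(q)$, and for all nonreal $z$
\begin{equation}
|\tilde K_{ab}(q,z)|\le b(q)\,\frac{1+|z|^2}{|{\rm Im}\,z|},\qquad
\frac1{L^2}\sum_{q\in\cQ}b(q)\le C.\label{bound}
\end{equation}
The sum runs over the nonzero allowed wavevectors.}

\medskip
The allowed wavevectors have density $L^2/4\pi^2$, so the sum is an average over $q$. It is the average that occurs in the response to a probe of fixed spatial profile. For $n=0$ the set $\cQ$ is any compact set, and Eq.~\ref{main} is the first of Eqs.~\ref{ssh}.

Below, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $n,\delta,\cQ$. We always take $\Omega$ and $L$ large, and we may assume $\cQ=-\cQ$.

\subsection{Separating the Singular Terms}
\label{sec:sep}

By Eq.~\ref{mu}, $M^{-1}KM^{\dagger-1}$ is given by Eq.~\ref{kubo} with $j_1$ replaced by $\Omega\hat T$. This current is still of order $\Omega$, but most of it is a time derivative. In the manner of Schrieffer and Wolff \cite{SW}, put
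\begin{align}
S&=\sum_{k\ne l,\ \min(k,l)\le n}\frac{P_kTP_l}{k-l},\label{S}\\
Y&=\Omega\,\widehat{QTQ}+\Omega\sum_{k<n}\left(\widehat{P_kTP_k}-{\rm Tr}\,P_kT\right)-[V,\hat S].\label{Y}
\end{align}
Since $P_nTP_n=0$, we have exactly
\begin{equation}
\Omega\hat T=[H,\hat S]+Y+\mbox{constant}.\label{split}
\end{equation}
In section \ref{sec:ground} we prove the two estimates
\begin{align}
\av{\hat Q}+\sum_{k<n}\av{N_\phi-\hat P_k}&\lesssim N_\phi\,\Omega^{-2},\label{I}\\
L^{-4}\sum_{q\in\cQ}\left(\|\hat\rho\Psi\|^2+\|\hat S\Psi\|^2+\|Y\Psi\|^2\right)&\lesssim1.\label{II}
\end{align}
Here we show that they imply the theorem.

Let $c_{A,B}=L^{-2}(\av{A\Psi,B\Psi}-\av{B^\dagger\Psi,A^\dagger\Psi})$. From $\cH\Psi=0$ we obtain
\begin{equation}
\chi_{[H,A],B}=\chi_{A,[H,B]}=c_{A,B}+z\chi_{A,B},
\end{equation}
and constants do not contribute to $\chi$. Dropping hats in the subscripts, Eq.~\ref{split} gives
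\begin{align}
\chi_{\rho,\Omega T}&=c_{\rho,S}+z\chi_{\rho,S}+\chi_{\rho,Y},\qquad
\chi_{\Omega T,\rho}=c_{S,\rho}+z\chi_{S,\rho}+\chi_{Y,\rho},\nonumber\\
\chi_{\Omega T,\Omega T}&=\Omega c_{S,T}+zc_{S,S}+c_{Y,S}+z^2\chi_{S,S}+z\chi_{S,Y}+z\chi_{Y,S}+\chi_{Y,Y}.
\end{align}
Up to a sign, the adjoints of $\rho,S,Y$ are the same operators at $-q$. The resolvents have norm at most $1/|{\rm Im}\,z|$. By Eq.~\ref{II} and the Schwarz inequality, $\chi_{\rho,\rho}$ and all the terms above obey Eq.~\ref{bound}, with the exception of $\Omega c_{S,T}$.

To evaluate that term, note that $\Sigma=[S^\dagger,T]$ acts on the cyclotron oscillator alone. The matrix $S$ is supported on finitely many rows and columns, each rapidly decreasing. Hence $\sum_{kl}|\Sigma_{kl}|\lesssim1$. We have
\begin{equation}
c_{S,T}=\frac1{2\pi}\sum_{kl}\Sigma_{kl}\gamma_{lk},
\end{equation}
where $\gamma$ is the one-body density matrix, traced over guiding centers and divided by $N_\phi$.

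The Pauli principle gives $0\le\gamma\le1$. For $k\neq l$ it follows that $|\gamma_{kl}|^2$ is at most $\gamma_{kk}\gamma_{ll}$ and at most $(1-\gamma_{kk})(1-\gamma_{ll})$. By Eq.~\ref{I}, every element of $\gamma$ is then within $O(1/\Omega)$ of the corresponding element of ${\rm diag}(1,\dots,1,\nu-n,0,\dots)$. Including the diamagnetic term,
\begin{equation}
\Omega(c_{S,T}-n_e)=\Omega D_n+\Omega\,\frac{\nu-n}{2\pi}(\Sigma_{nn}-1)+O(1),\qquad
D_n=\frac1{2\pi}\sum_{k<n}(\Sigma_{kk}-1).\label{contact}
\end{equation}
The oscillator part of $T$ is a function of $\pi_y$, so $|T_{kl}|=|T_{lk}|$ and
\begin{equation}
\Sigma_{kk}=2\sum_{l\ne k}\frac{|T_{lk}|^2}{l-k}\qquad(k\le n).\label{Sigma}
\end{equation}
In Appendix A we prove the sum rule
\begin{equation}
\Sigma_{nn}=1.\label{sumrule}
\end{equation}
The partly filled level therefore drops out of Eq.~\ref{contact}.

Finally, consider $M^{-1}K^{(n)}M^{\dagger-1}$. Its $11$ element is
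\[
\frac\Omega{2\pi}\Big[2\sum_{k<n\le l}\frac{|T_{lk}|^2}{l-k}-n\Big].
\]
This equals $\Omega D_n$, because the terms of Eq.~\ref{Sigma} with $k,l<n$ cancel in pairs. The other elements are bounded, since they have an energy denominator of order $\Omega$ and at most one current vertex. Subtracting $K^{(n)}$ thus removes the last singular term, and the theorem follows.

\section{The Coulomb Ground State}
\label{sec:ground}

It remains to prove Eqs.~\ref{I} and \ref{II}. The main task is to show that the electrostatic potential rarely reaches the cyclotron scale. The idea is as follows. Where the potential energy is very low, level $n$ must be full, so the density is above average. But an excess of charge cannot sit at a minimum of its own potential. A similar argument excludes high maxima.

\subsection{The Smoothed Potential}

Distances are measured on the torus, and we abbreviate $[r]=(1+|r|^2)^{1/2}$. Let $w$ be the periodization of a multiple of $(1+r^2/r_0^2)^{-10}$, with $\int w=1$. For a base point $x$, define $\theta(r)=w(r-x)^{1/2}$ and $\tau(r)=[r-x]^{-3}$. A subscript $j$ means evaluation at $r_j$.

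The kernels of the $P_k$ have Gaussian decay, and $|\nabla\ln w|\le10/r_0$. Schur's test then shows that $\|\theta P_k\theta^{-1}-P_k\|\to0$ as $r_0\to\infty$, uniformly in $L$. We also have the identity
\[
{\rm Re}\av{\theta^2g,hg}=\av{\theta g,h\theta g}-\tfrac12\|g\nabla\theta\|^2.
\]
Put $\varepsilon=\delta/8\pi(n+2)$. Using these two facts we fix $r_0$ so large that
\begin{align}
\sum_{k\le n}\|\theta P_kg\|^2&\le(1+\varepsilon)\|\theta g\|^2,\label{ob1}\\
\|\theta P_{\ge n}g\|^2&\ge(1-\varepsilon)\|\theta g\|^2-\|P_{<n}\theta g\|^2,\label{ob2}\\
{\rm Re}\av{\theta^2g,hg}&\ge(k-\varepsilon)\|\theta g\|^2\qquad(g=P_{\ge k}g,\ k=n,n+1).\label{ob3}
\end{align}
The left side of Eq.~\ref{ob3} is also at least $\frac14\|\theta\boldsymbol\pi g\|^2-C\|\theta g\|^2$. A convex combination of the two bounds gives
\begin{equation}
{\rm Re}\av{\theta^2g,(h-n-\tfrac12)g}\gtrsim\|\theta g\|^2+\|\theta\boldsymbol\pi g\|^2\qquad(g=Qg).\label{ob4}
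\end{equation}
For large $L$ the diagonal kernels satisfy $\sum_{k\le n}|P_k(r,r)-1/2\pi|\le\varepsilon$.

Now let $u=v*w$, and let $s(r)=1/|r|$ for $|r|<1$ and $s=0$ otherwise. Then
\begin{equation}
|u|\lesssim1,\qquad|\nabla u|\lesssim[r]^{-2},\qquad|\nabla\nabla u|+|v-u-s|\lesssim[r]^{-3}.\label{u}
\end{equation}
The first bound comes from the Fourier series. The last holds in the plane by the multipole expansion, and survives periodization. The middle one follows by integrating from the corner $(L/2,L/2)$, where $\nabla u=0$.

For a configuration $X$ of any number of particles define
\begin{equation}
\phi(x)=\sum_ju(x-r_j),\qquad \sigma(x)=\sum_j\theta_j^2,\qquad G(x)=1+\sum_j\tau_j+|\nabla_x\phi|.
\end{equation}
The argument $x$ is omitted when it is the base point. An overline denotes the average over $x$, and $\|F\|_p^p=\overline{\av{|F|^p}}$. For a function of the configuration, $|\nabla F|^2$ means $\sum_j|\nabla_jF|^2$.

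Taylor's formula and Eq.~\ref{u} give
\begin{equation}
|\phi(y)-\phi(x)|+G(y)\lesssim[y-x]^5\,G(x).\label{taylor}
\end{equation}
In particular, the interaction $V_i=\sum_{j\ne i}v(r_i-r_j)$ of particle $i$ obeys
\begin{equation}
|V_i-\phi|\lesssim Z_i:=[r_i-x]^5G+\sum_{j\ne i}s(r_i-r_j).\label{Z}
\end{equation}

The long range of the interaction is handled through the relations $\overline\phi=0$ and $\sqrt{-\nabla^2}\,\phi=2\pi(\sigma-n_e)$. They have two consequences.

First, $\nabla_x\phi$ is a Riesz transform of $\sigma$. Riesz transforms are bounded on $L^p$ of the torus for $1<p<\infty$ \cite{Stein}, and by scaling the constant is independent of $L$. So
\begin{equation}
\|\nabla_x\phi\|_p\le C_p\|\sigma\|_p.\label{riesz}
\end{equation}

Second, $\int f\sqrt{-\nabla^2}\,g$ is the integral of $(f(x)-f(y))(g(x)-g(y))$ against a positive kernel. This yields a maximum principle, valid in each configuration:
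\begin{equation}
\overline{f(\phi)(\sigma-n_e)}\ge0\qquad\mbox{for nondecreasing } f.\label{maxp}
\end{equation}
The sign is reversed for nonincreasing $f$.

\subsection{Local Operations}

We will use the localization formula \cite{CFKS}: for real Lipschitz $F$,
\begin{equation}
{\rm Re}\av{F^2\Phi,\cH\Phi}=\av{F\Phi,\cH F\Phi}-\tfrac\Omega2\av{\Phi,|\nabla F|^2\Phi}.\label{ims}
\end{equation}
For $\Phi=\Psi$ the left side vanishes.

Call a positive symmetric function $W(X)$ {\it tame} if adding a particle changes it by a bounded factor and $|\nabla W|^2\lesssim GW^2$. By Eq.~\ref{u}, adding a particle changes $\phi$ and $G$ by bounded amounts, and $|\nabla\phi|^2+|\nabla G|^2\lesssim G$. Hence $G$ and $1+(c\pm\phi)_+$ are tame, uniformly in the constant $c$. So are their products and fixed powers. Here $t_\pm=\max(\pm t,0)$. Define
\begin{equation}
\|\Psi\|_W^2=\int dX\,W^2\Big(|\Psi|^2+\sum_j\tau_j|\boldsymbol\pi_j\Psi|^2\Big).
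\end{equation}

Let $c^\dagger_{k,y}$ create the orbital $P_k(\cdot,y)$, with $k\le n$. Appendix B proves the following bounds for tame $W$:
\begin{align}
\|Wc_{k,y}^\dagger\Psi\|+\|W([V,c_{k,y}^\dagger]-\phi c_{k,y}^\dagger)\Psi\|+\|[F,c_{k,y}^\dagger]\Psi\|&\lesssim[y-x]^7\|\Psi\|_{WG^3},\label{loc1}\\
\sum_i\|\theta_iWZ_i\Psi\|^2&\lesssim\|\Psi\|^2_{WG^2},\label{loc2}\\
\|\hat A\Psi\|+\|[V,\hat A]\Psi\|&\lesssim\|\Psi\|_{G^3}.\label{loc3}
\end{align}
Here $F$ is any symmetric function that changes by $O(W)$ when a particle is added. The one-body operator $A$ is assumed {\it localized at $x$}, meaning that the kernels of $A$ and $\boldsymbol\pi A$ are $O([r-x]^{-p}[r'-x]^{-p})$ for every $p$.

\subsection{Bounding the Density}

In this subsection and the next, $N$ is any number up to $(n+1-\delta/2)N_\phi$. We argue by induction on $N$, with the hypothesis
\begin{equation}
\lambda_{N'}\le(n+1)\Omega\qquad\mbox{for all }N'\le N.\label{hyp}
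\end{equation}
It holds for $N=1$, since $\lambda_1=0$.

There is also a lower bound, $\lambda_{N'}\ge-C$ for all $N'\le(n+2)N_\phi$. Deleting one particle from a ground state gives $\lambda_{N'}\ge2\av V/N'$. To bound $V$, write $v=v_1+v_2-2\pi/L^2$. Here $v_1$ is bounded and has the positive Fourier coefficients $2\pi e^{-|k|}/|k|$ for $k\ne0$, while $v_2\ge0$ is the periodization of $1/r-(1+r^2)^{-1/2}$. Hence $V\ge-CN'$.

\medskip\noindent
{\bf Lemma 1.} {\it Assume Eq.~\ref{hyp}, and let
$\Gamma^2=G^2+\int dy\,\tau(y)\,(G(y)+\phi_-(y)/\Omega)^2$. Then}
\begin{equation}
\|\Gamma\|_{40}\lesssim1,\qquad \|\Psi\|_W^2\lesssim\av{W^2\Gamma^2}\quad\mbox{\it for tame }W.\label{dens}
\end{equation}

\noindent{\it Proof.} We compare a given state with one in which the particles near $x$ are replaced by a fixed number $N_*$ of new ones.

Choose smooth $\alpha,\beta$ with $\alpha^2+\beta^2=1$, where $\alpha=1$ within distance 1 of $x$ and $\alpha=0$ beyond distance 2. Let $m=\sum_j\alpha_j^2$, and let $m'$ count the particles within distance 2. Then $m\le m'\lesssim\sigma\lesssim G$. We claim the operator inequality
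\begin{equation}
\cH\ge\tfrac\Omega2\sum_j\alpha_jh_j\alpha_j+c\,\Omega m^2+(m-N_*)\phi-C(1+m')(\Omega+G),\label{repl}
\end{equation}
with $c>0$ and with $C$ depending on $N_*$.

To prove it, localize with the functions $\eta_I=\prod_{i\in I}\alpha_i\prod_{j\notin I}\beta_j$. Their squares sum to one over the subsets $I$ of particles, and the localization error is at most $C\Omega m'$. A localized state is antisymmetric within $I$ and within its complement. With $k=|I|$, its energy has three parts.

\begin{itemize}
\item The $k$ fermions in $I$ are confined to a fixed disc. Dirichlet eigenvalues in two dimensions grow linearly, so $\sum_{i\in I}h_i\ge2ck^2-Ck$. We apply this to half of their kinetic energy.

\item The interactions involving $I$ are at least $k\phi-CkG$. This follows from Eqs.~\ref{u} and \ref{taylor} and from $s\ge0$.

\item The other particles avoid the unit disc. Add to them a fixed smooth Slater determinant of $N_*$ particles supported in that disc. There are no exchange terms, so the energy rises by at most $N_*\phi+C(\Omega+G)$. The resulting energy is at least $E_{N-k+N_*}\ge E_N-C\Omega(1+k)$.
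\end{itemize}
Summing over $I$, with $\sum_I\eta_I^2k=m$ and $\sum_I\eta_I^2k^2\ge m^2$, gives Eq.~\ref{repl}.

Now let $p=40$, $a=\|1+m\|_p$ and $a'=\|\phi_-\|_p$. Since $\sum_j\tau_j\lesssim\int dy\,\tau(y)m(y)$, Minkowski's inequality and Eq.~\ref{riesz} give $\|G\|_p\lesssim a$. We take the expectation of Eq.~\ref{repl} in two states $F\Psi$, using $\av{F\Psi,\cH F\Psi}=\frac\Omega2\av{|\nabla F|^2}$.

First take $N_*=0$ and $F=(1+m)^{p/2-1}$, for which $|\nabla F|^2\lesssim F^2$. We find
\[
\av{(1+m)^p}\lesssim\big\langle(1+m)^{p-2}\,G\,\big(1+(G+\phi_-)/\Omega\big)\big\rangle .
\]
Averaging over $x$ and using H\"older's inequality,
\begin{equation}
a\lesssim1+(a+a')/\Omega.\label{a1}
\end{equation}

Next let $\sigma_0=(n+1)/\pi$, so that $\sigma_0\ge2n_e$. Take $F=\phi_-^{(p-1)/2}\zeta(\sigma)$, where the cutoff $\zeta$ equals one below $\sigma_0$ and zero above $\sigma_0+1$. On the support of $F$ the number $m'$ is bounded, so a fixed $N_*$ exceeds $m+1$ there. Also $|\nabla F|^2\lesssim\phi_-^{p-1}+\phi_-^{p-3}G$. Thus
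\[
\overline{\av{\phi_-^p\zeta^2}}\lesssim a'^{\,p-1}(\Omega+a)+\Omega\,a'^{\,p-3}a .
\]
By the maximum principle, $\overline{\av{\phi_-^p\sigma}}\le n_ea'^{\,p}$. The region $\sigma>\sigma_0$ therefore carries at most half of $a'^{\,p}$, and the left side above is at least $a'^{\,p}/2$. It follows that $a'\lesssim\Omega+a$. For large $\Omega$, this and Eq.~\ref{a1} give $a\lesssim1$ and $a'\lesssim\Omega$. Hence $\|\Gamma\|_{40}\lesssim1$.

Finally, integrate Eq.~\ref{repl}, with $N_*=0$ and center $y$, against $\tau(y)$. This gives
\[
\sum_j\|\tau_j^{1/2}\boldsymbol\pi_j\Phi\|^2\lesssim\av{\Phi,(\cH/\Omega+\Gamma^2)\Phi}.
\]
Taking $\Phi=W\Psi$ and using Eq.~\ref{ims} proves the second part of Eq.~\ref{dens}. \hfill$\Box$

\medskip
We will mostly use the lemma in the form $\|\Psi\|^2_{WG^3}\lesssim\av{W^2\Gamma^8}$.

\subsection{Bounding the Potential}

{\bf Lemma 2.} {\it Eq.~\ref{hyp} holds for all $N\le(n+1-\delta/2)N_\phi$. If $n+\delta\le\nu\le n+1-\delta$, there is a tame function $\Delta\ge1$ with $\|\Delta\|_{5/2}\lesssim1$ such that, in every configuration,}
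\begin{equation}
|\phi+n\Omega-\lambda|\le\tfrac12\Omega+\Delta\qquad\mbox{\it for }\lambda=\lambda_{N-1},\lambda_N,\lambda_{N+1}.\label{pot}
\end{equation}

\noindent{\it Proof.} We first add a particle. Assume Eq.~\ref{hyp}, and put $\psi=\lambda_{N+1}-n\Omega-\phi$ and $\xi=1+\psi_+$. For $k\le n$, the vector $\Phi=c^\dagger_{k,y}\Psi$ obeys
\begin{equation}
\big(\cH+\psi+(n-k)\Omega\big)\Phi=\big([V,c^\dagger_{k,y}]-\phi c^\dagger_{k,y}\big)\Psi.\label{add}
\end{equation}
Take the real inner product with $\psi_+^4\Phi$. Eq.~\ref{ims} with $F=\psi_+^2$, together with $\cH\ge0$, gives
\[
\|\psi_+^{5/2}\Phi\|^2\lesssim\Omega\|\xi G^{1/2}\Phi\|^2+\|\xi^2\Phi\|\,\big\|\xi^2([V,c^\dagger_{k,y}]-\phi c^\dagger_{k,y})\Psi\big\|.
\]
Eqs.~\ref{loc1} and \ref{dens} bound the right side, and also the commutator of $\psi_+^{5/2}$ with $c^\dagger_{k,y}$. The result is
\begin{equation}
\|c^\dagger_{k,y}\psi_+^{5/2}\Psi\|^2\lesssim[y-x]^{14}\av{(\Omega\xi^2+\xi^4)\Gamma^8}.\label{add2}
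\end{equation}
We integrate this against $w(y-x)$ and sum over $k\le n$. By the anticommutation relations and Eq.~\ref{ob1},
\[
\sum_{k\le n}\int dy\,w(y-x)\,c_{k,y}c_{k,y}^\dagger
=\sum_{k\le n}\big({\rm Tr}\,P_k\theta^2-\widehat{P_k\theta^2P_k}\big)
\ge\frac{n+1}{2\pi}-\varepsilon-(1+\varepsilon)\sigma .
\]
After averaging over $x$, the maximum principle allows us to replace $\sigma$ by $n_e$. The resulting constant is at least $\delta/8\pi$. H\"older's inequality then gives $\|\psi_+\|_5^5\lesssim\Omega\|\xi\|_5^2+\|\xi\|_5^4$, that is,
\begin{equation}
\|(\lambda_{N+1}-n\Omega-\phi)_+\|_5\lesssim\Omega^{1/3}.\label{low}
\end{equation}
Since $\overline\phi=0$, we conclude that $\lambda_{N+1}\le n\Omega+C\Omega^{1/3}\le(n+1)\Omega$. The constants do not depend on $N$, so the induction closes.

We now remove a particle, assuming also that $N\ge(n+\delta/2)N_\phi$. This time put $\psi=\phi+(n-\varepsilon)\Omega-\lambda_N$, and again $\xi=1+\psi_+$. A prime marks a quantity formed from particles $2,\dots,N$. Let $P$ be $P_{\ge n}$ acting on particle 1, and let $\Phi=P\Psi$. The Schr\"odinger equation gives
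\[
(\Omega h_1+\cH'+\phi'-\lambda_N)\Phi=-P(V_1-\phi')\Psi.
\]
Take the real inner product with $N\theta_1^2\psi_+'^{\,4}\Phi$. Use Eq.~\ref{ob3} for particle 1 and Eq.~\ref{ims} for the others. Since $\theta P\theta^{-1}$ is bounded,
\[
N\|\theta_1P\psi_+'^{\,5/2}\Psi\|^2\lesssim N\Omega\|\theta_1\xi G^{1/2}\Psi\|^2+N\|\theta_1\xi^2Z_1\Psi\|^2\lesssim\av{(\Omega\xi^2+\xi^4)\Gamma^8},
\]
where the last step uses Eq.~\ref{loc2}. The prime on the left can be dropped, because $|\psi_+^{5/2}-\psi_+'^{\,5/2}|\lesssim\xi^{3/2}$.

The Pauli principle gives $\widehat{\theta P_{<n}\theta}\le{\rm Tr}\,\theta P_{<n}\theta$. By Eq.~\ref{ob2}, the left side is then at least
\[
\big\langle\psi_+^5\big((1-\varepsilon)\sigma-n/2\pi-\varepsilon\big)\big\rangle.
\]
The maximum principle again replaces $\sigma$ by $n_e$, leaving a constant of at least $\delta/8\pi$. As before we obtain
\begin{equation}
\|(\phi+(n-\varepsilon)\Omega-\lambda_N)_+\|_5\lesssim\Omega^{1/3},\label{high}
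\end{equation}
and so $\lambda_N\ge(n-\varepsilon)\Omega-C\Omega^{1/3}$.

For $\nu$ in the stated range and $L$ large, all three values of $\lambda$ in Eq.~\ref{pot} therefore satisfy $|\lambda-n\Omega|\le\varepsilon\Omega+C\Omega^{1/3}$. Let $t$ be the sum of the two positive parts in Eqs.~\ref{low} and \ref{high}. Then
\[
|\phi+n\Omega-\lambda|\le t+2\varepsilon\Omega+C\Omega^{1/3}\le t+\Omega/4\le\Omega/2+t^2/\Omega.
\]
The function $\Delta=1+t^2/\Omega$ has the required properties. \hfill$\Box$

\subsection{Landau Level Mixing}

From here on, $\nu$ is in the range of the theorem.

\medskip\noindent
{\bf Lemma 3.} {\it For $d=1,2$, let $\Phi_d=Q_1\cdots Q_d\Psi$ and $\Theta=\theta_1\cdots\theta_d$. Then}
\begin{equation}
N^d\,\overline{\|\Theta\Phi_d\|^2+\|\Theta\boldsymbol\pi_1\Phi_d\|^2}\lesssim\Omega^{-2},\qquad
\overline{\|c^\dagger_{k,x}\Psi\|^2}\lesssim\Omega^{-2}\quad(k<n).\label{mix}
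\end{equation}

\noindent{\it Proof.} Let primes refer to particles $d+1,\dots,N$. The interactions involving the first $d$ particles equal $d\phi'+\mathcal R$, with $|\mathcal R|\lesssim\sum_{i\le d}Z_i$. Hence
\[
\Big(\Omega\sum_{i\le d}h_i+H_{N-d}-E_N+d\phi'\Big)\Phi_d=-Q_1\cdots Q_d\,\mathcal R\Psi.
\]
By Lemma 2, $H_{N-d}-E_N+d\phi'\ge-d(n+\frac12)\Omega-d\Delta'$. Take the real inner product with $\Theta^2\Phi_d$ and use Eq.~\ref{ob4}. Since $\Delta'$ commutes with $Q_1,\dots,Q_d$ and $\theta Q\theta^{-1}$ is bounded,
\[
\Omega\left(\|\Theta\Phi_d\|^2+\|\Theta\boldsymbol\pi_1\Phi_d\|^2\right)\lesssim\|\Theta\Phi_d\|\,\Big\|\Theta\Big(\Delta+\sum_{i\le d}Z_i\Big)\Psi\Big\|.
\]
By Eqs.~\ref{loc2} and \ref{dens}, $N^d$ times the square of the last norm is $\lesssim\av{\Delta^2\Gamma^8}$. The average of this is at most $\|\Delta\|_{5/2}^2\|\Gamma\|_{40}^8\lesssim1$, which proves the first bound.

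For the second, use Eq.~\ref{add} with $y=x$ and $k<n$. By Lemma 2, the operator on its left side is at least $\Omega/2-\Delta$. Eq.~\ref{loc1} then gives $\Omega\|c^\dagger_{k,x}\Psi\|\lesssim\|\Psi\|_{\Delta G^3}$, and we conclude in the same way. \hfill$\Box$

\medskip
We have $N\overline{\|\theta_1\Phi_1\|^2}=\av{\hat Q}/L^2$ and $\overline{\|c^\dagger_{k,x}\Psi\|^2}=\av{N_\phi-\hat P_k}/L^2$. This proves Eq.~\ref{I}.

\subsection{Fluctuations of the Transport Current}

To prove Eq.~\ref{II} we pass from wavevectors to localized probes. The operator $T$ is the transverse component of
\[
{\bf T}_q=\tfrac12\{\boldsymbol\pi,e^{iq\cdot r}\}+i(\mu_n/\Omega)(\hat z\times q)\,e^{iq\cdot r}.
\]
This vector is smooth in $q$ away from the zeros of $L_n$, including at $q=0$. Eqs.~\ref{S} and \ref{Y} are linear in $T$, so it suffices to treat a Cartesian component $T_q$ of ${\bf T}_q$.

Let $g(q)$ be smooth and compactly supported, equal to one on $\cQ$, and zero near the zeros of $L_n$. For each family $A_q$, put $A_x=L^{-2}\sum_qg(q)e^{-iq\cdot x}A_q$. By Parseval's identity, Eq.~\ref{II} follows if $\hat\rho_x\Psi$, $\hat S_x\Psi$ and $Y_x\Psi$ have bounded mean square norm. There are four terms to consider.

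{\it Density.} By Poisson summation, $\rho_x$ is a function that decreases rapidly away from $x$. So $|\hat\rho_x|\lesssim G$.

{\it Terms containing $S$.} The operator $S_qe^{-iq\cdot r}$ acts on the cyclotron oscillator alone. It is a finite sum of rank one operators between Schwartz vectors that depend smoothly on $q$. Its kernel is therefore the periodization of a magnetic phase times a Schwartz function of $r-r'$, smooth in $q$. The same is true after multiplying by $\boldsymbol\pi$. Poisson summation in $q$ shows that $S_x$ is localized at $x$. Eqs.~\ref{loc3} and \ref{dens} then bound $\hat S_x\Psi$ and $[V,\hat S_x]\Psi$.

{\it Levels above $n$.} The operator $T_x$ is a first order differential operator whose coefficients are $O(\theta^2)$. Writing $T_i$ for $T_x$ acting on particle $i$,
\[
\|\widehat{QT_xQ}\,\Psi\|^2=N\|Q_1T_1\Phi_1\|^2+N(N-1)\av{T_1\Phi_2,T_2\Phi_2}.
\]
Pointwise, $|T_i\Phi_d|\lesssim\theta_i^2(|\Phi_d|+|\boldsymbol\pi_i\Phi_d|)$. By Lemma 3, both terms have average $O(\Omega^{-2})$.

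{\it Levels below $n$.} Let $B=P_kT_xP_k$ with $k<n$, and let $c(f)$ annihilate the orbital $f$. Then
\[
\hat B-{\rm Tr}\,B=-\int dy\;c\big(B^\dagger P_k(\cdot,y)\big)\,c^\dagger_{k,y}.
\]
The annihilation operator here has norm $O(\tau(y))$. By Lemma 3 and Minkowski's inequality, $(\hat B-{\rm Tr}\,B)\Psi$ has mean square norm $O(\Omega^{-2})$.

The last two bounds compensate the factors of $\Omega$ in Eq.~\ref{Y}. This proves Eq.~\ref{II} and completes the proof of the theorem.

\section{Further Comments and Conclusions}
\label{sec:conc}

\subsection{Consequences for Fermi Liquid Theory}

The M$^2$RPA was built to reproduce the low frequency relation $K_{10}/K_{00}\to iq\mu_b$. At $z=i\eta$ with $0<\eta\le1$, the theorem gives
\begin{equation}
\big|K_{10}-i|q|\mu_n(q)K_{00}\big|\lesssim(1+b(q))/\eta .\label{ratio}
\end{equation}
On average over $q$, the error is negligible on the scale $1/m_b$ as long as $\eta\gg m_b$. The frequency may thus go to zero together with the band mass.

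Eq.~\ref{ratio} also shows that the moment is forced. Wherever $K_{00}$ stays away from zero, any moment that leaves a bounded remainder must equal $\mu_n(q)$ up to terms on the interaction scale.

A Fermi liquid model for $\nu=n+\frac1{2m}$ should therefore be a model for $\tilde K$ in Eq.~\ref{main}. For $n\ge1$ it differs in two ways from the M$^2$RPA. Take $n=1$ and write $y=q^2/2$. First, the moment
\begin{equation}
\mu_1(q)=\mu_b\,\frac{3-y}{1-y}
\end{equation}
takes the value $3\mu_b$ suggested by the kinetic energy only at $q=0$. At $q=2$, the diameter of the composite fermion Fermi sea at half filling, it equals $-\mu_b$. At $q=\sqrt6$ it vanishes.

Second, the filled level cannot be absorbed into $\tilde K$. With $\kappa=2y/(1-y)$ we have $|T_{l0}|^2=(l+\kappa)^2e^{-y}y^l/(2y\,l!)$, and so
\begin{equation}
D_1=\frac1{2\pi y}\Big[2\kappa(1-e^{-y})+\kappa^2e^{-y}\sum_{l\ge1}\frac{y^l}{l\cdot l!}\Big]=\frac{q^2}\pi+O(q^4).
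\end{equation}
The term $D_1/m_b$ diverges. By the sum rule it does not depend on the partial filling, and by the theorem it is not renormalized by the interaction.

\subsection{Scope of the Result}

The bound is uniform in $m_b$ and $L$, so it holds in whichever order the two limits are taken.

At fixed $L$ the remainder also converges. By Eq.~\ref{hardy}, $V$ is bounded relative to $\sum_jh_j$, so analytic perturbation theory \cite{Kato} applies to $\sum_jh_j+m_bV$. For small $m_b>0$ the ground states have a basis analytic at $m_b=0$. For each member of this basis and each nonreal $z$, $\tilde K$ is a Laurent series in $m_b$. The theorem excludes the negative powers.

We have not proved that $\tilde K$ has a unique limit as $L\to\infty$. Nor have we obtained a bound uniform in $L$ at each individual $q$, or at real frequency. The theorem concerns zero temperature, and it does not decide whether the ground state is a Fermi liquid.

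\subsection{Connection with Other Work}

The relation of Levin and Son \cite{LS} is complementary to ours. It takes the massless limit as given and fixes one combination of the elements of $\tilde K$ at $\nu=\frac12$. Perturbative forms of the lowest Landau level current were given in Refs.~\cite{MS,RS}.

Several tools in section \ref{sec:ground} are borrowed. The partition used in Lemma 1 is geometric localization in Fock space \cite{Lewin}. Eq.~\ref{maxp} is the elementary case of the Stroock--Varopoulos inequality, and maximum principles have been used to bound densities in classical Coulomb gases \cite{Thoma}. The equations for added and removed particles are pull-through formulas, familiar from constructive field theory.

\subsection{Conclusions}

Binding a moment to each electron, introduced in Refs.~\cite{SSH,Simon} as a model for the lowest Landau level, exactly separates the divergent part of the response of the Coulomb system. It does so in every partly filled level, provided the moment is $\mu_n(q)$ and the free response of the filled levels is subtracted. What remains is on the interaction scale, in the sense of Eq.~\ref{bound}, however large the system is.

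\appendix

\section{Landau Level Sum Rule}

We prove Eq.~\ref{sumrule} by solving an inhomogeneous equation instead of summing over states, following the method of Dalgarno and Lewis \cite{DL}.

Let $a=(\pi_x+i\pi_y)/\sqrt2$, let $e_k$ be the oscillator states, and put $t=q/\sqrt2$. Then $\cU=e^{t(a^\dagger-a)}$. With the real number $\beta=\partial_t\cU_{nn}/\cU_{nn}$, the oscillator part of $T$ is $(i/\sqrt2)\,\cU(a^\dagger-a-\beta)$. Define
\[
g=(a^\dagger-a-\beta)e_n,\qquad A=\cU^\dagger(h-n)\,\cU=h-n+t^2+t(a+a^\dagger).
\]
The kernel of $A$ is spanned by $\cU^\dagger e_n$. The vector $g$ is orthogonal to it, because $T_{nn}=0$. By Eq.~\ref{Sigma}, $\Sigma_{nn}=\av{g,f}$ for any solution of $Af=g$.

Let $E$ be the subspace of ${\rm span}(e_0,\dots,e_n)$ orthogonal to $\cU^\dagger e_n$. It has dimension $n$, since $\cU_{nn}\ne0$. The operator $A$ maps ${\rm span}(e_0,\dots,e_{n-1})$ into $E$. This map is injective, because $ta^\dagger$ raises the highest component, and hence it is onto. Now
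\[
g-Ae_n/t=-2ae_n-(t+\beta)e_n
\]
lies in $E$. It therefore equals $Af'$ for some $f'\in{\rm span}(e_0,\dots,e_{n-1})$. The $e_n$ component of this equation reads $t\av{ae_n,f'}=-(t+\beta)$. With $f=e_n/t+f'$ we obtain
\[
\Sigma_{nn}=-\beta/t-\av{ae_n,f'}=1 .
\]

In physical terms, suppose a scalar potential cancels the first order broadening of level $n$ by a magnetic modulation. Then the mean second order shift of that level vanishes as well. For $n=0$ this follows from the theorem of Aharonov and Casher \cite{AC}.

\section{Bounds on Local Operators}

Here we prove Eqs.~\ref{loc1}--\ref{loc3}. The singular part $s$ of the interaction is not square integrable, so we use antisymmetry.

An antisymmetric function $g(r_1,r_2)$ has zero angular average in the relative coordinate. On each circle, $\int|g|^2/r^2$ is therefore bounded by the angular part of $\int|\nabla g|^2$. We apply this with the center of mass in a unit cell, in a gauge where the vector potential is bounded, and sum over cells. This gives the Hardy inequality
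\begin{equation}
\int\omega\,s(r_1-r_2)^2|g|^2\lesssim\int_{|r_1-r_2|<1}\omega\left(|g|^2+|\boldsymbol\pi_1g|^2+|\boldsymbol\pi_2g|^2\right)\label{hardy}
\end{equation}
for any weight $\omega$ that varies by a bounded factor over unit distances. Tame weights qualify, since they are comparable to their value with the pair deleted.

For Eq.~\ref{loc2}, note that $\theta^2[r-x]^{10}\lesssim\tau$, which handles the first term of $Z_i$. Particle $i$ has $O([r_i-x]^3G)$ neighbours within unit distance. Hence $(\sum_js_{ij})^2\lesssim[r_i-x]^3G\sum_js_{ij}^2$, with $s_{ij}=s(r_i-r_j)$. Now apply Eq.~\ref{hardy} to each pair. The sum over partners costs one more factor $[r_i-x]^3G$, and Eq.~\ref{loc2} follows.

The other two bounds come from one general estimate. Let $d,d'\le2$. For each configuration $X'$ of spectator particles, let $O(X')$ map antisymmetric functions of $d$ particles to antisymmetric functions of $d'$ particles. Write $\tau_*$ for the product of $\tau$ over the particles concerned, and suppose that
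\begin{equation}
\|\tau_*^{-1/2}O(X')g\|\le W(X')\Big(\|\tau_*^{1/2}g\|+\sum_{i\le d}\|\tau_*^{1/2}\boldsymbol\pi_ig\|\Big)\label{O}
\end{equation}
with $W$ tame. The associated many-body operator is
\[
(\hat O\Psi)(X)=\binom Nd^{1/2}\binom{N-d+d'}{d'}^{-1/2}\sum_{|I|=d'}\pm\big(O(X\setminus I)\Psi(\cdot,X\setminus I)\big)(r_I),
\]
with the signs of antisymmetrization. Apply the Schwarz inequality to this sum with the weights $\tau_*(r_I)$, whose total is at most $G^{d'}$. Then use Eq.~\ref{O}. By symmetry, the factor $\binom Nd$ becomes a sum over $d$-particle subsets, which costs at most $G^d$. Thus
\begin{equation}
\|\hat O\Psi\|\lesssim\|\Psi\|_{WG^2}.
\end{equation}
A symmetric function multiplying $\hat O\Psi$ can be included in $O(X')$. It remains to check Eq.~\ref{O} in each case. Write $V=V_s+V_r$, with pair potentials $s$ and $v-s$. By Eqs.~\ref{u} and \ref{taylor}, the function
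\[
B(r)=\sum_{j\in X'}(v-s)(r-r_j)-\phi(x;X')
\]
is $O([r-x]^5G)$.

Let $c^\dagger$ create $f=P_k(\cdot,y)$. The operators $Wc^\dagger$, $[F,c^\dagger]$ and $W([V_r,c^\dagger]-\phi c^\dagger)$ have $(d,d')=(0,1)$. Each creates a function bounded by $CWG\,[r-x]^5|f(r)|$. The operator $[V_s,c^\dagger]$ has $(d,d')=(1,2)$ and $Og=s_{12}\,f\wedge g$. We bound it by Eq.~\ref{hardy}. On the region $|r_1-r_2|<1$ the two weights are comparable, so all inverse powers of $\tau$ can be placed on $f$ and $\boldsymbol\pi f$. The weighted norms of $f$ that occur are $O([y-x]^7)$, and Eq.~\ref{loc1} follows.

Finally let $A$ be localized at $x$. The operators $\hat A$ and $[V_r,\hat A]$ have $(d,d')=(1,1)$, with $O=A$ and $O=[B,A]$. They satisfy Eq.~\ref{O} with $W=CG$. The operator $[V_s,\hat A]$ has $(d,d')=(2,2)$ and
\[
O=s_{12}(A_1+A_2)-(A_1+A_2)s_{12}.
\]
Both $g$ and $(A_1+A_2)g$ are antisymmetric, so Eq.~\ref{hardy} applies to each term. In each term, the particle on which $A$ does not act is within unit distance of one argument of the kernel of $A$. The decay of that kernel absorbs all the weights, and Eq.~\ref{loc3} follows.

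\end{document}
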